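# A direct proof of the lower bound for Donaldson's functional on semistable bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacob proved that a holomorphic vector bundle on a compact Kähler manifold is semistable if and only if Donaldson's functional is bounded below, if and only if the bundle has approximate Hermitian–Einstein metrics. We give a short proof. The lower bound is obtained without resolving singularities and without solving any differential equation. The key is a Poincaré inequality weighted by the second fundamental form of a subsheaf. The argument also gives the lower bound for semistable Higgs bundles.

## 1. Introduction

Let $E$ be a holomorphic vector bundle on a compact connected Kähler manifold $(X,\omega)$ of dimension $n$. Integrals are taken against the Kähler volume form, normalized to have mass one. Put $\deg L=\int i\Lambda F_L$ for a line bundle, $\deg S=\deg\det S$ for a coherent sheaf, and $\mu=\deg E/\operatorname{rk}E$. The bundle $E$ is *semistable* if $\deg S\le\mu\operatorname{rk}S$ for all coherent $S\subset E$.

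For any Hermitian holomorphic bundle over an open subset of $X$, write
$$K=i\Lambda F-\mu\,\mathrm{Id},$$
where $F$ is the Chern curvature and $\mu$ is always the slope of $E$. Up to a positive factor, Donaldson's functional is
$$M(H_0,H)=\int_0^1\!\!\int\operatorname{tr}(K_tv_t)\,dt,\qquad v_t=H_t^{-1}\partial_tH_t,\tag{1}$$
where $H_t$ is any smooth path of metrics on $E$ from $H_0$ to $H$.

**Theorem 1** (Jacob [J]). *The following are equivalent.*

(i) *$E$ is semistable.*

(ii) *For every metric $H_0$, the functional $M(H_0,\cdot)$ is bounded below.*

(iii) *For every $\varepsilon>0$ there is a metric $H$ with $\sup_X|K_H|_H<\varepsilon$.*

### Previous results

The hard implication is (i)⇒(ii). Donaldson [D1] proved it for curves, by splitting $M$ along a filtration with stable quotients. Kobayashi [K] proved it in the projective case, and proved (ii)⇒(iii)⇒(i) in general.

On a general Kähler manifold the stable quotients are singular sheaves whose curvature is unbounded. Jacob regularizes them by a tower of blow-ups and follows the induced metrics through each blow-up. He then constructs the Bando–Siu heat flow [BS] for the degenerate pulled-back Kähler form, using heat kernel bounds that are uniform in the degeneration. This produces metrics with bounded $K$, to which Simpson's argument on noncompact manifolds [Si] applies. It is the only proof of the full theorem that I know.

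Shorter routes to (i)⇒(iii) are known, due to Li–Zhang [LZ], Nie–Zhang [NZ] and Wang–Yang–Yau [WYY]. They do not give (ii). Indeed, a convex function can have arbitrarily small gradient and be unbounded below, and [LZ] treats $M\to-\infty$ as a separate case without excluding it. Jonsson–McCleerey–Shivaprasad [JMS] prove properness of $M$ without a flow when $E$ is a *stable bundle*. Hashimoto–Keller [HK] obtain lower bounds in the projective case under an additional uniformity hypothesis.

### What is new

We prove all of Theorem 1 with no blow-ups, no degenerate Kähler metrics and no Bando–Siu theory. Our proof of (i)⇒(ii) uses no flow, continuity method or $C^0$ estimate.

The new observation is that the unbounded curvature $K_V$ of a stable quotient $V$ need not be improved, because it already satisfies
$$\int|K_V|\,\Big|u-\int u\Big|\le C\|du\|_{L^2}$$
for scalar functions $u$. The energy term in Donaldson's functional controls the $L^2$ norms of the gradients of the eigenvalues of $\log(H_0^{-1}H)$. Applied to those eigenvalues, the inequality replaces the $C^0$ estimate.

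The filtration and the formulas for $M$ are Donaldson's [D1, D2]. Extracting a subsheaf from a rescaled divergent sequence is the idea of Uhlenbeck–Yau [UY] and Simpson [Si]. We prove what we need of both.

### Quoted results

Besides textbook facts, we use two classical theorems. Neither involves stability, and both are also used in [J] and [LZ]. The second is needed only for (ii)⇒(iii).

**(A)** ([UY]; see also [P].) *Let $\Pi\in W^{1,2}(X,\operatorname{End}E)$ satisfy $\Pi=\Pi^*=\Pi^2$ and $(1-\Pi)\bar\partial\Pi=0$ almost everywhere, for a smooth metric on $E$. Then $\Pi$ is almost everywhere the orthogonal projection onto a coherent subsheaf $S\subset E$.* We may take $S$ *saturated*, meaning that $E/S$ is torsion-free.

**(B)** ([D1]; [K, Ch. VI].) *For every smooth initial metric on $E$, the flow $H^{-1}\partial_tH=-K_H$ has a smooth solution for all $t\ge0$.*

## 2. Local identities

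This section recalls standard pointwise calculations on a Hermitian holomorphic bundle $W$. Write $\nabla=\partial+\bar\partial$ for the Chern connection and $\Delta=i\Lambda\partial\bar\partial$ on functions. For an endomorphism-valued $(0,1)$-form $\beta$, put $|\beta|^2=-i\Lambda\operatorname{tr}(\beta\wedge\beta^*)$.

For a self-adjoint endomorphism $s$, the Leibniz rule gives
$$i\Lambda\operatorname{tr}(s\,\bar\partial\partial s)=|\bar\partial s|^2-\tfrac12\Delta\operatorname{tr}s^2.\tag{2}$$

Consider a family of metrics with velocities $v=H^{-1}\partial_tH$ and $u=H^{-1}\partial_\tau H$. Then $\partial_tK=i\Lambda\bar\partial\partial v$, and likewise for $\tau$. Since $\partial_\tau v-\partial_tu=[v,u]$ and $\bar\partial\partial v+\partial\bar\partial v=[F,v]$, we get
$$\partial_\tau\operatorname{tr}(Kv)-\partial_t\operatorname{tr}(Ku)=i\Lambda\,d\operatorname{tr}(v\,\partial u+u\,\bar\partial v).\tag{3}$$

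Let $S\subset W$ be a holomorphic subbundle with orthogonal projection $\pi$. Put $\pi^\perp=1-\pi$ and $Q=W/S$. The Gauss–Codazzi equations are
$$\begin{gathered}F_S=\pi F\pi+\bar\partial\pi\wedge\partial\pi,\qquad F_Q=\pi^\perp F\pi^\perp+\partial\pi\wedge\bar\partial\pi,\\ \pi^\perp F\pi=\pi^\perp(\bar\partial\partial\pi)\pi.\end{gathered}\tag{4}$$
Along a path of metrics on $W$, the velocities $v_S,v_Q$ of the induced metrics are the diagonal blocks of $v$, and $\dot\pi=\pi v\pi^\perp$. We have
$$\operatorname{tr}(Kv)-\operatorname{tr}(K_Sv_S)-\operatorname{tr}(K_Qv_Q)=\partial_t|\bar\partial\pi|^2+2\operatorname{Re}\,i\Lambda\,d\operatorname{tr}(\dot\pi\,\partial\pi).\tag{5}$$
To check this, put $\Gamma=-i\Lambda(\bar\partial\pi\wedge\partial\pi+\partial\pi\wedge\bar\partial\pi)$. By (4), the left side equals
$$\operatorname{tr}(v\Gamma)+2\operatorname{Re}\,i\Lambda\operatorname{tr}(\dot\pi\,\bar\partial\partial\pi).$$
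Differentiating both the norm and the projection gives
$$\partial_t|\bar\partial\pi|^2=\operatorname{tr}(v\Gamma)-2\operatorname{Re}\,i\Lambda\operatorname{tr}(\bar\partial\dot\pi\wedge\partial\pi).$$
Subtracting proves (5).

## 3. The weighted Poincaré inequality

Fix a smooth metric $H_0$ on $E$, and let $S\subset E$ be saturated of rank $p$. The set $Z$ where $S$ fails to be a subbundle is analytic of codimension at least two. Off $Z$, let $\pi$ be the orthogonal projection onto $S$.

The inclusion defines a holomorphic section $\sigma$ of $\bigwedge^pE\otimes L^{-1}$, where $L=\det S$. Its zero set is exactly $Z$. Indeed, where $\sigma\ne0$ it defines a subbundle that agrees with $S$ generically, and so equals $S$ because both are saturated.

Choose a smooth metric $h_L$ on $L$ and put $\phi=\log|\sigma|^2$. Off $Z$, the metric that $H_0$ induces on $\det S$ is $e^\phi h_L$. Hence (4) gives
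$$i\partial\bar\partial\phi=iF_L-i\operatorname{tr}F_S=i\operatorname{tr}(\partial\pi\wedge\bar\partial\pi)+O(1).\tag{6}$$
In particular, $i\partial\bar\partial\phi\ge-C\omega$ and $\Delta\phi=|\bar\partial\pi|^2+O(1)$ on $X\setminus Z$.

The next fact is of a kind familiar in pluripotential theory (compare [De, III.4]). It has an elementary proof.

**Lemma 2.** $d\phi\in L^2(X\setminus Z)$.

*Proof.* Work in a chart centred at a point of $Z$. Since $\operatorname{codim}Z\ge2$, the germs of the components of $\sigma$ have no common factor. Thus two generic linear combinations $f,g$ of them are coprime.

Choose linear coordinates $(z_1,z')$ such that $fg\not\equiv0$ on the $z_1$-axis. The resultant of the Weierstrass polynomials of $f$ and $g$ is a nonzero germ $R(z')$ in the ideal $(f,g)$. Therefore $|R(z')|\le C|\sigma|$ on a small polydisc $2D\times D'$.

For a large constant $A$, put
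$$u=\phi-\log|R(z')|^2+A(1+|z_1|^2).$$
On each disc $2D\times\{z'\}$ with $R(z')\ne0$, this function is smooth, nonnegative and subharmonic. Hence $\partial_{z_1}\partial_{\bar z_1}(u^2)\ge2|\partial_{z_1}u|^2$. Integrating against a fixed cutoff gives $\int_D|\partial_{z_1}u|^2\le C\sup_{2D}u^2$. Since $\phi$ is bounded above,
$$\int_{D\times\{z'\}}|\partial_{z_1}\phi|^2\le C\big(1+\log^2|R(z')|\big).$$
The right side is locally integrable in $z'$, so $\partial_{z_1}\phi\in L^2$ near the origin. The permitted directions for the $z_1$-axis span $\mathbb C^n$, which proves the lemma. ∎

Now take finitely many saturated subsheaves $S_\alpha$, with corresponding $Z_\alpha,\pi_\alpha,\phi_\alpha$. Put
$$U=X\setminus\bigcup_\alpha Z_\alpha,\qquad w=1+\sum_\alpha|\bar\partial\pi_\alpha|^2.$$

**Lemma 3.**

(a) *We have $w\in L^1$. Every bounded, locally Lipschitz function $u$ on $U$ with $du\in L^2$ belongs to $W^{1,2}(X)$ and satisfies*
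$$\int w\,\Big|u-\int u\Big|\le C\|du\|_{L^2},$$
*with $C$ independent of $u$.*

(b) *If $\eta$ is a smooth $1$-form on $U$ with $\eta\in L^2$ and $\Lambda d\eta\in L^1$, then $\int\Lambda d\eta=0$.*

(c) *Every saturated $S\subset E$ satisfies the Chern–Weil formula*
$$\deg S-\mu\operatorname{rk}S=\int\operatorname{tr}K_S=\int\big(\operatorname{tr}(\pi K_E)-|\bar\partial\pi|^2\big).$$

*Proof.* Put $\Phi=\sum\phi_\alpha$ and $\chi_k=\chi(\Phi/k)$. Here $\chi:\mathbb R\to[0,1]$ is smooth, vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. Then $\chi_k\in C_c^\infty(U)$ and $\chi_k\to1$ on $U$. By Lemma 2, $\|d\chi_k\|_{L^2}\to0$.

(a) For $u$ as stated, $\chi_ku\to u$ and $d(\chi_ku)\to du$ in $L^2$, so $u\in W^{1,2}(X)$. By (6), $w\le\Delta\Phi+C$. Integrating by parts gives
$$\int\chi_k|u|\,w\le C\|d\Phi\|_{L^2}\,\|d(\chi_k|u|)\|_{L^2}+C\|u\|_{L^1}.$$
By Fatou's lemma, $\int|u|w\le C(\|du\|_{L^2}+\|u\|_{L^1})$. Taking $u=1$ gives $w\in L^1$. For the stated inequality, replace $u$ by $u-\int u$ and use the ordinary Poincaré inequality.

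(b) Since $d\omega=0$, we have $\int\chi_k\Lambda d\eta=-\int\Lambda(d\chi_k\wedge\eta)\to0$.

(c) Apply (a) and (b) to the single sheaf $S$ to get $\int\Delta\phi=0$. Then integrate $\Lambda$ of (6) and use (4). ∎

## 4. Splitting the functional

Assume that $E$ is semistable. Choose a chain of saturated subsheaves
$$0=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_m=E,\qquad \deg S_\alpha=\mu\operatorname{rk}S_\alpha,$$
with $m$ maximal. This is possible because the ranks strictly increase. Define $U$ and $w$ as above.

On $U$, each $V=V_\alpha=S_\alpha/S_{\alpha-1}$ is a vector bundle with a metric induced by $H_0$, again denoted $H_0$. By (4) and Lemma 3(c),
$$|K_V|\le Cw,\qquad\int\operatorname{tr}K_V=0.\tag{7}$$

Let $s$ be a bounded smooth self-adjoint endomorphism of $V$ over $U$, with eigenvalues $\lambda_1\le\dots\le\lambda_q$. At each point, matrix entries will refer to an orthonormal eigenbasis, with $j$ the row and $k$ the column. Put
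$$e(s)=\int_0^1(1-t)\,|\bar\partial s|^2_{H_0e^{ts}}\,dt=\sum_{j,k}\Psi(\lambda_j-\lambda_k)\,|(\bar\partial s)_{jk}|^2,$$
where $\Psi(x)=(e^x-1-x)/x^2$ and $\Psi(0)=\frac12$. Define
$$N_V(s)=\int\operatorname{tr}(K_Vs)+\int e(s)\ \in(-\infty,+\infty].$$

**Proposition 4.** *Let $H$ be a smooth metric on $E$, and write the metric it induces on $V_\alpha$ as $H_0e^{s_\alpha}$. Then each $s_\alpha$ is bounded, and*
$$M(H_0,H)\ge\sum_\alpha N_{V_\alpha}(s_\alpha)-\int w.$$

*Proof.* We first justify integrating the identities of §2 over $U$. Let $Y\to X$ be the bundle of flags in $E$ with the same ranks as our chain. It is a compact complex manifold, and the chain defines a holomorphic section $\gamma:U\to Y$. Orthogonal projections embed $Y$ smoothly in $(\operatorname{End}E)^{\oplus m}$, so $|d\gamma|^2\le Cw$.

The bundles $S_\alpha$ and $V_\alpha$ are pullbacks by $\gamma$ of tautological bundles on $Y$. Call a family of metrics on one of them *tame* if it is the pullback of a smooth family on $Y$ with compact parameter set. Paths induced by smooth paths of metrics on $E$ are tame. So is the linear homotopy between two tame paths. Also $s_\alpha$ is pulled back from $Y$, so it is bounded and the path $H_0e^{ts_\alpha}$ is tame.

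Chern connections commute with holomorphic pullback. Hence, for tame families, every term in (3), in (5), and in (2) with $s=s_\alpha$ is $O(w)$, uniformly in the parameters. Each divergence term is $\Lambda d\eta$ with $\eta$ the pullback of a smooth form on $Y$. Thus $|\eta|^2+|d\eta|=O(w)$, and these terms integrate to zero by Lemma 3.

Let $W$ be any $S_\alpha$ or $V_\alpha$. Define $M_W$ by (1), using a tame path between the metrics induced on $W$ by $H_0$ and $H$. By (3), it does not depend on the path.

Along the path $H_0e^{ts_\alpha}$, identity (2) gives
$$\frac d{dt}\int\operatorname{tr}(K_ts_\alpha)=\int|\bar\partial s_\alpha|^2_{H_0e^{ts_\alpha}}.$$
Hence $M_{V_\alpha}=N_{V_\alpha}(s_\alpha)$.

Along a path induced from $E$, identity (5) gives
$$M_{S_\alpha}-M_{S_{\alpha-1}}-M_{V_\alpha}=\int|\beta_\alpha(H)|_H^2-\int|\beta_\alpha(H_0)|_{H_0}^2,$$
where $\beta_\alpha$ is $\bar\partial$ of the orthogonal projection of $S_\alpha$ onto $S_{\alpha-1}$. The right side is at least $-\int|\bar\partial\pi_{\alpha-1}|^2$. Sum over $\alpha$. ∎

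## 5. Each piece is bounded below

**Proposition 5.** *For each $V=V_\alpha$, the functional $N_V$ is bounded below.*

*Proof.* We may restrict to those $s$ for which $\mathcal E=\int e(s)$ is finite. All constants below are independent of $s$.

**Step 1. The eigenvalues are nearly constant.** The $\lambda_j$ are bounded and locally Lipschitz on $U$. By first-order perturbation theory, a directional derivative of $\lambda_j$ is an eigenvalue of the corresponding covariant derivative of $s$, compressed to the $\lambda_j$-eigenspace. Entries in that block have weight $\Psi(0)=\frac12$ in $e(s)$, and $\partial s=(\bar\partial s)^*$. Hence $|d\lambda_j|^2\le Ce(s)$ almost everywhere.

With $\bar\lambda_j=\int\lambda_j$, Lemma 3(a) gives
$$\int w\,|\lambda_j-\bar\lambda_j|\le C\sqrt{\mathcal E}.\tag{8}$$
By (7), adding a constant to $s$ does not change $N_V(s)$. Normalize so that $\bar\lambda_1=0$, and put $T=\bar\lambda_q$. Then (7) and (8) give
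$$N_V(s)\ge\mathcal E-C\sqrt{\mathcal E}-CT\ge\tfrac12\mathcal E-C'(1+T).\tag{9}$$

Suppose that $N_V(s)\to-\infty$ along a sequence. We suppress the index and pass to subsequences freely. By (9), $T\to\infty$ and $\mathcal E\le CT$. We may assume $\bar\lambda_j/T\to a_j$, where $0=a_1\le\dots\le a_q=1$. By (8),
$$\lambda_j/T\to a_j\quad\text{in }L^1(w)\text{ and almost everywhere.}\tag{10}$$

**Step 2. Limiting projections.** Let $l$ range over the indices for which $c_l=a_{l+1}-a_l>0$. There is at least one. Choose smooth functions $f_l:\mathbb R\to[0,1]$ equal to $1$ near $(-\infty,a_l]$ and to $0$ near $[a_{l+1},\infty)$. Put $p_l=f_l(s/T)$. The formula for the derivative of a matrix function is
$$(\bar\partial p_l)_{jk}=\frac{f_l(\lambda_j/T)-f_l(\lambda_k/T)}{\lambda_j-\lambda_k}\,(\bar\partial s)_{jk},\tag{11}$$
where the quotient means $f_l'(\lambda_j/T)/T$ if $\lambda_j=\lambda_k$.

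Call this quotient $\delta$, and put $x=\lambda_j-\lambda_k$. We have $|\delta|\le C/T$ and $|\delta x|\le1$, so $\delta^2(1+|x|)\le C/T$ for $T\geq 1$. Since $(1+|x|)\Psi(x)$ has a positive lower bound on $\mathbb R$, it follows that
$$\int|\bar\partial p_l|^2\le C\mathcal E/T\le C.$$

Identify $V$ with the image of $\rho=\pi_\alpha-\pi_{\alpha-1}$ in $E$, so that $\nabla^V=\rho\nabla^E$. Extend $p_l$ by zero on the orthogonal complement. Then $|\nabla^Ep_l|\le|\nabla^Vp_l|+2|\nabla^E\rho|$. By Lemma 3(a), the sequence $p_l$ is bounded in $W^{1,2}(X,\operatorname{End}E)$.

By Rellich's theorem, we may assume $p_l\to P_l$ weakly in $W^{1,2}$ and almost everywhere. By (10), $P_l$ is an orthogonal projection of $V$ of rank $l$. Derivatives of $p_l$ and $P_l$ will still be taken in $V$, so $\bar\partial P_l=\rho(\bar\partial^EP_l)\rho$ is the weak $L^2$ limit of $\bar\partial p_l$.

The Lipschitz function $x-1+\sum_lc_lf_l(x)$ vanishes at every $a_j$. Hence (10) gives $s/T-1+\sum_lc_lp_l\to0$ in $L^1(w)$. Using $N_V(s)\le0$, (7) and dominated convergence, we obtain
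$$\limsup\frac{\mathcal E}T\le-\lim\frac1T\int\operatorname{tr}(K_Vs)=\sum_lc_l\int\operatorname{tr}(K_VP_l).\tag{12}$$

**Step 3. The energy of the limit.** Fix $0<\kappa<1$ and $b>0$. For each term of the sequence, let $G\subset U$ be the set where
$$\kappa\sum_lc_l\Big(|\bar\partial p_l|^2+b\,|(1-p_l)\bar\partial p_l|^2\Big)\le\frac{e(s)}T.\tag{13}$$
We claim that every point at which the convergence (10) holds eventually lies in $G$.

At such a point, $f_l$ is eventually constant near each $\lambda_j/T$, with value $1$ for $j\le l$ and $0$ for $j>l$. By (11), entries with $a_j=a_k$ then contribute nothing to the left side of (13). For the other entries, compare the coefficients of $|(\bar\partial s)_{jk}|^2/x^2$, where $x=\lambda_j-\lambda_k$. On the right side the coefficient is $(e^x-1-x)/T$.

- If $a_j<a_k$, the left coefficient is $\kappa(a_k-a_j)$, and the right coefficient tends to $a_k-a_j$.
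- If $a_j>a_k$, the left coefficient is $\kappa(1+b)(a_j-a_k)$, and the right coefficient tends to $+\infty$.

This proves the claim, so $1_G\to1$ almost everywhere.

The factors $1_G$ and $1-p_l$ are uniformly bounded and converge almost everywhere. Therefore, weakly in $L^2$,
$$1_G\,\bar\partial p_l\rightharpoonup\bar\partial P_l,\qquad 1_G(1-p_l)\bar\partial p_l\rightharpoonup(1-P_l)\bar\partial P_l.$$
Integrate (13) over $G$, and use (12) and weak lower semicontinuity of the norm:
$$\kappa\sum_lc_l\int\Big(|\bar\partial P_l|^2+b\,|(1-P_l)\bar\partial P_l|^2\Big)\le\sum_lc_l\int\operatorname{tr}(K_VP_l).$$
The $P_l$ do not depend on $b$ or $\kappa$. Letting $b\to\infty$ shows that $(1-P_l)\bar\partial P_l=0$ for every $l$. Letting $\kappa\to1$ then shows that at least one $P=P_l$ satisfies
$$\int\big(\operatorname{tr}(K_VP)-|\bar\partial P|^2\big)\ge0.\tag{14}$$

**Step 4. A longer chain.** Put $\Pi=\pi_{\alpha-1}+P$. This is a $W^{1,2}$ orthogonal projection of $E$. Let $\xi$ be a smooth section of $E$. On $U$, the form $\bar\partial^E(\pi_{\alpha-1}\xi)$ takes values in $S_{\alpha-1}$. The form $\bar\partial^E(P\xi)$ takes values in $S_\alpha$, and its $V$-component lies in the image of $P$ by Step 3. Hence $(1-\Pi)\bar\partial^E\Pi=0$.

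By (A), $\Pi$ is the projection onto a saturated subsheaf $S$. The inclusions $S_{\alpha-1}\subset S\subset S_\alpha$ hold generically, and so everywhere by saturation. They are strict because $0<l<q$.

Off a proper analytic subset, $S/S_{\alpha-1}$ is a subbundle of $V$ with projection $P$. There (4) gives
$$\operatorname{tr}K_S=\operatorname{tr}K_{S_{\alpha-1}}+\operatorname{tr}(K_VP)-|\bar\partial P|^2.$$
By Lemma 3(c) and (14), $\deg S\ge\mu\operatorname{rk}S$. Semistability forces equality. Thus $S$ can be inserted into the chain, contradicting the maximality of $m$. ∎

## 6. Proof of Theorem 1

**(i)⇒(ii).** Combine Propositions 4 and 5. The metric $H_0$ was arbitrary.

The other two implications are Kobayashi's, and we include their proofs.

**(ii)⇒(iii).** Along the flow (B),
$$\frac d{dt}M(H_0,H_t)=-\int|K_t|^2.$$
By (ii), there are times $t_k$ with $\int|K_{t_k}|^2\to0$. Since $\partial_tK=-i\Lambda\bar\partial\partial K$ and $|K|^2=\operatorname{tr}K^2$, identity (2) gives
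$$(\partial_t-\Delta)|K|^2=-2|\bar\partial K|^2\le0.$$
The heat kernel of $X$ at time $1$ is bounded. The maximum principle therefore gives
$$\sup_X|K_{t_k+1}|^2\le C\int|K_{t_k}|^2\to0.$$

**(iii)⇒(i).** Saturating a subsheaf preserves its rank and does not decrease its degree. For saturated $S$ and any metric $H$, Lemma 3(c) gives
$$\deg S-\mu\operatorname{rk}S\le\operatorname{rk}S\cdot\sup_X|K_H|_H.$$
By (iii), the right side can be made arbitrarily small. ∎

## 7. Higgs bundles

This section is not needed for Theorem 1. A Higgs bundle $(E,\theta)$ is semistable if $\deg S\le\mu\operatorname{rk}S$ for all $\theta$-invariant coherent subsheaves. Its functional $M^\theta$ is defined by (1), with $K+i\Lambda[\theta,\theta^*]$ in place of $K$. The following bound was listed as unproved for $n\ge2$ in [Sa].

**Theorem 6.** *If $(E,\theta)$ is semistable, then $M^\theta(H_0,\cdot)$ is bounded below.*

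*Proof.* Since $\partial_t|\theta|^2=\operatorname{tr}(v\,i\Lambda[\theta,\theta^*])$, we have
$$M^\theta(H_0,H)=M(H_0,H)+\int|\theta|_H^2-\int|\theta|_{H_0}^2.$$
Choose the chain of §4 to be maximal among $\theta$-invariant chains. Proposition 4 and Steps 1–3 still apply, since they use neither semistability nor maximality.

The induced fields $\theta_\alpha$ on $V_\alpha$ are the diagonal blocks of $\theta$ in the $H$-orthogonal splitting, so $|\theta|_H^2\ge\sum_\alpha|\theta_\alpha|_H^2$. It therefore suffices to bound $N_V(s)+\int B(s)$ from below, where $V=V_\alpha$ and
$$B(s)=\sum_{j,k}e^{\lambda_j-\lambda_k}|(\theta_\alpha)_{jk}|^2.$$

Suppose that $N_V(s)+\int B(s)\to-\infty$. Then $N_V(s)\to-\infty$, so Steps 1–3 produce the projections $P_l$. By (9), $\int B(s)\le CT$. Fatou's lemma gives $\liminf B(s)/T<\infty$ almost everywhere. At almost every point, (10) eventually gives
$$B(s)\ge e^{c_lT/2}\,|(1-p_l)\theta_\alpha p_l|^2.$$
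Hence $(1-P_l)\theta_\alpha P_l=0$. The sheaf $S$ of Step 4 is thus $\theta$-invariant generically, and so everywhere by saturation. Step 4 now gives the same contradiction. ∎
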